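\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theor}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}

\begin{document}
\title[Symmetric finite representability of $\ell^p$-spaces]{Symmetric finite representability of $\ell^p$-spaces in arbitrary rearrangement invariant spaces.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all $p$ for which a given rearrangement invariant space contains almost isometric copies of the spaces $\ell^p_n$ spanned by disjoint equimeasurable functions. On $[0,1]$ and on $\N$ the numbers $1/p$ fill the interval between the Boyd indices. On $(0,\infty)$ they fill this interval except for at most one gap, whose endpoints are partial dilation indices. This was known for separable Banach spaces of fundamental type; we prove it for every quasi-Banach space that is separable or has the Fatou property. The last assumption cannot be omitted: every nonempty closed subset of $[1,\infty]$ is the set of such $p$ for some fully symmetric Banach space. We also find all $\lambda>0$ for which the operator $x(t)\mapsto x(t/2)-\lambda x(t)$ has closed range.
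\end{abstract}

\maketitle

\section{Introduction.}

By Tsirelson's example \cite{Tsi}, an infinite-dimensional Banach space need not contain $c_0$ or any $\ell^p$. Krivine \cite{Kriv} showed that one of these spaces is nevertheless block finitely represented in every basic sequence, and Rosenthal \cite{Ros} found an interval of admissible exponents $p$ when the sequence is subsymmetric. In a space whose norm depends only on the distribution of a function, one can ask for the exact set of exponents produced by disjoint copies of a single function.

Throughout, $\Omega$ is one of the measure spaces $(0,\infty)$, $[0,1]$ and $\N$. A {\it symmetric space} on $\Omega$ is allowed to be merely quasi-normed (see Section \ref{prel}). As in \cite{LT2,A-22}, the term {\it rearrangement invariant} (r.i.) is reserved for symmetric Banach spaces that are separable or have the Fatou property.

\begin{defin}
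Let $X$ be a symmetric space and $0<p\le\infty$. We write $p\in\F(X)$, and call $\ell^p$ {\it symmetrically finitely represented} in $X$, if for all $C>1$ and $n\in\N$ there are pairwise disjoint equimeasurable functions $x_1,\dots,x_n\in X$ with
$$
C^{-1}\|a\|_p\le\Big\|\sum_{k=1}^n a_kx_k\Big\|_X\le C\|a\|_p,\qquad a\in\R^n.
$$
If this holds for some $C$ and all $n$, we write $p\in\F_c(X)$.
\end{defin}

For an r.i. space $X$, the extreme elements of $\F(X)$ are $1/\beta_X$ and $1/\alpha_X$, where $\alpha_X\le\beta_X$ are the Boyd indices. This was stated in \cite[Theorem~2.b.6]{LT2} and proved by Astashkin \cite{A-11,A-seq}. He also showed in \cite{A-11} that, for separable $X$ on $(0,\infty)$, we have $p\in\F(X)$ exactly when $\lambda=2^{1/p}$ is an {\it approximate eigenvalue} of the doubling operator $\sigma x(t)=x(t/2)$. The latter means that $\|\sigma u_i-\lambda u_i\|_X\to0$ for some normalized sequence $\{u_i\}$, called an {\it approximate eigenvector}.\footnote{Only $\lambda>0$ need be considered, because $\sigma$ is invertible and multiplication by $\sum_k(-1)^k\chi_{[2^k,2^{k+1})}$ conjugates $\sigma$ to $-\sigma$.}

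The whole set $\F(X)$ has been found for spaces of {\it fundamental type}, that is, spaces whose dilation indices can be computed on characteristic functions. On $(0,\infty)$ the answer involves the partial indices $\alpha_X^0,\beta_X^0,\alpha_X^\infty,\beta_X^\infty$ defined in Subsection \ref{prel2}.

\begin{theor}[Astashkin \cite{A-22}]\label{old}
For a separable r.i. space $X$ on $(0,\infty)$ of fundamental type, both $\F(X)$ and $\F_c(X)$ consist of those $p$ for which $1/p\in[\alpha_X,\beta_X]\setminus(\beta_X^0,\alpha_X^\infty)$.
\end{theor}

Under the same hypotheses, the formula $\F(X)=[1/\beta_X,1/\alpha_X]$ was obtained for sequence spaces in \cite{A-seq}, and for spaces on $[0,1]$ by Astashkin and Curbera \cite{AC}. The spectral study of $\sigma$ in \cite{A-23} also assumes separability and fundamental type. Spaces of non-fundamental type exist \cite{Shimo}, and it was suggested in \cite{A-22} that $\F(X)$ might have a more complicated structure for them.

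We show that it does not. Separability and local convexity are not needed either. We use only the condition that for some constant $C_F$
\begin{equation}\tag{F}\label{F}
\|x\|_X\le C_F\sup_i\|x_i\|_X\quad\text{whenever}\quad 0\le x_i\uparrow x\ \text{a.e. and}\ x\in X.
\end{equation}
It holds in every symmetric quasi-Banach space that is separable or has the Fatou property, and so in {\it every} r.i. space.

\begin{theor}\label{main}
Let $X$ be a symmetric space on $(0,\infty)$ satisfying \eqref{F}.

{\rm(i)} If $\alpha_X^\infty\le\beta_X^0$, then the positive approximate eigenvalues of $\sigma$ form the interval $[2^{\alpha_X},2^{\beta_X}]$, and
$$\F(X)=\F_c(X)=[1/\beta_X,1/\alpha_X].$$

{\rm(ii)} If $\alpha_X^\infty>\beta_X^0$, then they form the set $[2^{\alpha_X},2^{\beta_X^0}]\cup[2^{\alpha_X^\infty},2^{\beta_X}]$, and
$$\F(X)=\F_c(X)=[1/\beta_X,1/\alpha_X^\infty]\cup[1/\beta_X^0,1/\alpha_X].$$
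\end{theor}

\begin{theor}\label{main2}
If a symmetric space $X$ on $[0,1]$ or on $\N$ satisfies \eqref{F}, then $\F(X)=\F_c(X)=[1/\beta_X,1/\alpha_X]$.
\end{theor}

It remains to ask whether \eqref{F} can be removed as well. It cannot, and the next theorem identifies all the sets that occur for general symmetric Banach spaces.

\begin{theor}\label{main3}
Let $\Omega$ be $(0,\infty)$, $[0,1]$ or $\N$.

{\rm(a)} For every symmetric space $X$ on $\Omega$, the set $\F(X)=\F_c(X)$ is closed, with least element $1/\beta_X$ and greatest element $1/\alpha_X$. If $\Omega=(0,\infty)$, it consists of those $p$ for which $2^{1/p}$ is an approximate eigenvalue of $\sigma$.

{\rm(b)} For every nonempty closed set $P\subset[1,\infty]$ there is a fully symmetric Banach space $X$ on $\Omega$ with $\F(X)=P$.
\end{theor}

Following Kalton \cite{Kal} and Astashkin \cite{A-22}, we regard $\sigma$ as a shift $\tau$ on dyadic step functions. The use of the square $(I+\tau+\dots+\tau^n)^2$ is also taken from \cite{A-22}. There it is applied to a unit vector, which gives information only about the fundamental function. Our main step, Theorem \ref{dich}, estimates the powers of $\tau$ on all vectors. It extends to arbitrary sequence lattices a phenomenon found by Ridge \cite{Ridge} for unilateral weighted shifts in Hilbert space. A recent related result, on the full spectrum of the backward shift in shift-monotone sequence ideals, is in \cite{PRS}.

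In Section \ref{orbits} we construct copies of $\ell^p_n$ directly from orbits of $\sigma$, by comparing distribution functions, and prove Theorem \ref{main3}(a). Theorems \ref{main} and \ref{main2} are proved in Section \ref{shift}, and Theorem \ref{main3}(b) in Section \ref{examples}. The Appendix deals with the range of $\sigma-\lambda I$.

\section{Preliminaries.}\label{prel}

\subsection{Symmetric spaces.}
We denote Lebesgue measure by $m$, put $\Delta_k=[2^k,2^{k+1})$ for $k\in\Z$, and agree that $1/0=\infty$ and that $(a,b)=\varnothing$ if $a\ge b$. Functions on $[0,1]$ are extended by zero, and a sequence $(a_k)_{k\ge1}$ is identified with $\sum_k a_k\chi_{[k-1,k)}$. For a measurable function $x$ let
$$
d_x(u)=m\{|x|>u\},\quad x^*(t)=\inf\{u\ge0:d_x(u)\le t\},\quad x^{**}(t)=\frac1t\int_0^tx^*(s)\,ds.
$$
Functions with the same distribution function $d_x$ are {\it equimeasurable}, or {\it copies} of each other.

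A {\it symmetric space} on $\Omega$ is a nonzero quasi-normed space $X$ of real measurable functions on $\Omega$ such that $y\in X$ and $x^*\le y^*$ imply $x\in X$ and $\|x\|\le\|y\|$. It is {\it fully symmetric} if $x^{**}\le y^{**}$ suffices for this conclusion. Completeness is assumed only where stated. General references are \cite{KPS,LT2} and, for quasi-norms, \cite{KPR}.

Let $K\ge1$ be a constant with $\|x+y\|\le K(\|x\|+\|y\|)$, and let $\kappa=\log_2(2K)$. Splitting a sum repeatedly into halves gives
\begin{equation}\label{sum}
\|x_1+\dots+x_n\|\le(2n)^\kappa\max_k\|x_k\|.
\end{equation}

The {\it Fatou property} means that $0\le x_i\uparrow x$ and $\sup_i\|x_i\|<\infty$ imply $x\in X$ and $\|x\|=\sup_i\|x_i\|$. It clearly gives \eqref{F}. If $X$ is complete and separable, then $\|x\chi_{A_i}\|\to0$ whenever $x\in X$ and $A_i\downarrow\varnothing$. Otherwise $\{x\chi_{A_i}\}$ is not a Cauchy sequence, so there are disjoint sets $B_k$ with $\inf_k\|x\chi_{B_k}\|>0$, and the restrictions of $x$ to unions of these sets form an uncountable separated family. Taking $A_i=\{x_i<x/2\}$, we again obtain \eqref{F}.

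\subsection{Dilation indices.}\label{prel2}
Let $X$ be a symmetric space on $(0,\infty)$ and $\sigma_sx(t)=x(t/s)$. Then $\|\sigma_s\|\le1$ for $s\le1$. Also $\|\sigma\|\le2K$, because $\sigma x$ is equimeasurable with a sum of two disjoint copies of $x$. Put
$$
X^0=\{x\in X: m({\rm supp}\,x)\le1\},\qquad X^\infty=\{x\in X: x^*\text{ is constant on }(0,1)\}.
$$
The superscript $\bullet$ stands for $0$, for $\infty$, or for no superscript. Define
$$
h^\bullet(n)=\sup\Big\{\frac{\|\sigma^nx\|}{\|x\|}:\ x\ne0,\ x\in X^\bullet,\ \sigma^nx\in X^\bullet\Big\},\qquad n\in\Z.
$$
This function is submultiplicative on the positive and on the negative integers, and $h^\bullet(n)h^\bullet(-n)\ge1$. Hence the limits
$$
\alpha_X^\bullet=-\lim_{n\to\infty}\frac1n\log_2h^\bullet(-n),\qquad\beta_X^\bullet=\lim_{n\to\infty}\frac1n\log_2h^\bullet(n)
$$
exist, and $0\le\alpha_X^\bullet\le\beta_X^\bullet\le\kappa$. These are the Boyd indices and the partial indices of \cite{A-22}, with the correction to the definition of $\alpha_X^\infty$ and $\beta_X^\infty$ made in \cite{AC}. For spaces of fundamental type the next lemma is in \cite{AC}.

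\begin{lemma}\label{minmax}
We have $\alpha_X=\min(\alpha_X^0,\alpha_X^\infty)$ and $\beta_X=\max(\beta_X^0,\beta_X^\infty)$. Consequently,
\begin{equation}\label{sets}
[\alpha_X,\beta_X]\setminus(\beta_X^0,\alpha_X^\infty)=[\alpha_X^0,\beta_X^0]\cup[\alpha_X^\infty,\beta_X^\infty]\cup(\beta_X^\infty,\alpha_X^0).
\end{equation}
\end{lemma}

\begin{proof}
For $n\in\N$ put $H(\pm n)=\max_{0\le k\le n}h^0(\pm k)h^\infty(\pm(n-k))$. If $x=x^*\in X$, then
$$
x\le x\chi_{(0,2^{-n})}+\sum_{k=1}^nx(2^{-k})\chi_{\Delta_{-k}}+\min(x,x(1)).
$$
Each of the $n+2$ terms $u$ on the right satisfies
$$
u^*\le x,\qquad\|\sigma^nu\|\le H(n)\|u\|,\qquad\|u\|\le H(-n)\|\sigma^nu\|.
$$
Indeed, $\sigma^nu\in X^0$ for the first term, $u\in X^\infty$ for the last one, and $\sigma^ku\in X^0\cap X^\infty$ for the $k$th term of the sum. By \eqref{sum}, $h(\pm n)\le(2n+4)^\kappa H(\pm n)$. Since also $h\ge\max(h^0,h^\infty)$, the lemma follows.
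\end{proof}

Whenever $\theta\in\R$ is fixed, we write
$$T=2^{-\theta}\sigma.$$
We also put $U=T$ if $\bullet=\infty$ and $U=T^{-1}$ if $\bullet=0$, so that $U(X^\bullet)\subset X^\bullet$. Let $g_+(n)$ and $g_-(n)$ be the supremum and the infimum of $\|U^nx\|/\|x\|$ over $x\in X^\bullet\setminus\{0\}$. These sequences are submultiplicative and supermultiplicative, respectively, so
\begin{equation}\label{rho}
\begin{split}
\rho_+&:=\lim_ng_+(n)^{1/n}=\inf_ng_+(n)^{1/n},\\
\rho_-&:=\lim_ng_-(n)^{1/n}=\sup_ng_-(n)^{1/n}.
\end{split}
\end{equation}
The pair $(\rho_-,\rho_+)$ equals $(2^{\alpha_X^\infty-\theta},2^{\beta_X^\infty-\theta})$ if $\bullet=\infty$, and $(2^{\theta-\beta_X^0},2^{\theta-\alpha_X^0})$ if $\bullet=0$. Thus $\theta\in[\alpha_X^\bullet,\beta_X^\bullet]$ if and only if $\rho_-\le1\le\rho_+$.

\subsection{Spaces on $[0,1]$ and on $\N$.}\label{prel3}
For $X$ on $(0,\infty)$, let $X[0,1]$ be the subspace of functions vanishing outside $[0,1]$, and $X(\N)$ the subspace of functions constant on each $[k-1,k)$. Every symmetric space $Y$ on $[0,1]$ or on $\N$ arises in this way. Namely, define $X$ by the quasi-norm
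$$
\|x\|_X=\|x^*\chi_{[0,1]}\|_Y\qquad\text{or}\qquad\|x\|_X=\|(x^*(k-1))_{k\ge1}\|_Y,
$$
respectively. The quasi-triangle inequality follows from $(x+y)^*(s+t)\le x^*(s)+y^*(t)$. If $Y$ satisfies \eqref{F}, so does $X$, because $0\le x_i\uparrow x$ implies $x_i^*\uparrow x^*$ everywhere.

In the first case $h^0(n)$ is the norm of the dilation $y\mapsto\chi_{[0,1]}\sigma^ny$ in $Y$, so the Boyd indices of $Y$ are $\alpha_X^0$ and $\beta_X^0$. In the second case the Boyd indices $\alpha_Y$ and $\beta_Y$ are the limits of $\frac1n\log_2\inf_y\|\sigma^ny\|$ and $\frac1n\log_2\sup_y\|\sigma^ny\|$, where $y$ runs over the unit sphere of $Y$. They equal $\alpha_X^\infty$ and $\beta_X^\infty$, since for $x=x^*\in X^\infty$ the function $y(t)=x(\lfloor t\rfloor)$ lies in $Y$ and satisfies $x\le y\le\sigma x$.

\section{Orbits of the doubling operator and symmetric finite representability.}\label{orbits}

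In this section $X$ is an arbitrary symmetric space on $(0,\infty)$.

\begin{defin}
Let $\Sigma^\bullet(X)$ be the set of all $\theta\in\R$ for which there is $C\ge1$ with the following property: for every $N\in\N$ some $x\ne0$ satisfies
\begin{equation}\label{orbit}
T^jx\in X^\bullet\quad\text{and}\quad\|T^jx\|\le C\|x\|\qquad\text{for all integers }|j|\le N.
\end{equation}
\end{defin}

In \eqref{orbit} we may replace $x$ by $x^*$. Clearly $\Sigma^0(X)\cup\Sigma^\infty(X)\subset\Sigma(X)$. The following lemma is a lattice version of the spectral characterization of uniformly expansive operators \cite{EH,Hed}.

\begin{lemma}\label{ap}
The number $2^\theta$ is an approximate eigenvalue of $\sigma$ if and only if $\theta\in\Sigma(X)$. If a corresponding approximate eigenvector lies in $X^\bullet$, where $\bullet\in\{0,\infty\}$, then $\theta\in\Sigma^\bullet(X)$.
\end{lemma}

\begin{proof}
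Let $\|u_i\|=1$ and $\|Tu_i-u_i\|\to0$. Then $\|T^ju_i-u_i\|\to0$ for each $j\in\Z$. So, for large $i$, we have $(2K)^{-1}\le\|T^ju_i\|\le2K$ for $|j|\le2N$. This gives \eqref{orbit} with $C=4K^2$, where we take $x=u_i$ for $\Sigma(X)$, and $x=U^Nu_i$ for the last assertion.

Conversely, let $x\ge0$ satisfy \eqref{orbit} with $N+1$ in place of $N$, and let $0<q<1$. The function $y=\max_{|j|\le N}q^{|j|}T^jx$ satisfies $y\ge x$ and
$$
qy-q^NT^{-N}x\le Ty\le q^{-1}y+q^NT^{N+1}x.
$$
Hence $\|Ty-y\|\le K(q^{-1}-1+2KCq^N)\|y\|$. It remains to take $q$ close to $1$ and then $N$ large.
\end{proof}

\begin{prop}\label{kriv}
Let $Y$ be $X$, $X[0,1]$ or $X(\N)$, and let $\bullet$ be absent, $0$ or $\infty$, respectively. For $0<p\le\infty$ and $\theta=1/p$,
$$p\in\F(Y)\iff p\in\F_c(Y)\iff\theta\in\Sigma^\bullet(X).$$
\end{prop}

\begin{proof}
Obviously $\F(Y)\subset\F_c(Y)$. Let $p\in\F_c(Y)$ with constant $C$, and take the corresponding functions $x_1,\dots,x_n$ for $n=2^{2N}$. For $0\le j\le2N$ the function $\sigma^jx_1$ is a copy of $x_1+\dots+x_{2^j}$. So it belongs to $X^\bullet$, and $C^{-1}\le\|T^jx_1\|\le C$. Thus $x=T^Nx_1$ satisfies \eqref{orbit} with the constant $C^2$.

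Now let $\theta\in\Sigma^\bullet(X)$ with constant $C$. Fix $n\in\N$ and an integer $r$ so large that $\delta:=n2^{1-r}<1$. Choose $l\in\N$ such that, with $N=(2r+1)l$,
$$(1+\delta)^l>2^\theta C(4N+2)^\kappa.$$
Take $x=x^*$ satisfying \eqref{orbit} and define the nonincreasing functions
$$
y_R(t)=\sup\{s^{-\theta}x(t/s):\ 2^{-R}\le s\le2^R\},\qquad R=0,1,\dots
$$
We have $x=y_0\le y_1\le\dots$ and $y_R\le2^\theta\sum_{|j|\le R}T^jx$. Hence $y_R\in X$ and, by \eqref{sum}, $\|y_N\|<(1+\delta)^l\|y_0\|$. Moreover, for $R\ge r$,
\begin{equation}\label{sand}
y_{R-r}\le s^{-\theta}\sigma_sy_R\le y_{R+r},\qquad2^{-r}\le s\le2^r.
\end{equation}

For $a\in\R^n$ let $a\otimes y$ denote a linear combination, with coefficients $a_k$, of $n$ disjoint copies of $y$. We claim that for all $R\ge r$
\begin{equation}\label{claim}
(1-\delta)^\theta\|y_{R-r}\|\le\|a\otimes y_R\|\le(1+\delta)^\theta\|y_{R+r}\|\qquad\text{if }\|a\|_p=1.
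\end{equation}
For $p=\infty$ this follows from \eqref{sand}, since $\|y_R\|\le\|a\otimes y_R\|\le\|\sigma_ny_R\|$ and $n\le2^r$. Let $p<\infty$. If $b>0$ and $2^{-r}\le b^p\le1$, then \eqref{sand} with $s=b^{-p}$ gives
$$b^pd_{y_{R-r}}\le d_{by_R}\le b^pd_{y_{R+r}}.$$
Distribution functions of disjoint functions add up. Therefore
$$\|y_{R-r}\|\le\|a\otimes y_R\|\le\|y_{R+r}\|$$
for every unit vector $a$ whose nonzero coordinates satisfy $|a_k|^p\ge2^{-r}$. For an arbitrary unit vector $a$, form $a'$ by replacing the coordinates with $|a_k|^p<2^{-r}$ by zero, and define $a''$ by $|a''_k|^p=\max(|a_k|^p,2^{1-r})$. Then $|a'|\le|a|\le|a''|$, $\|a'\|_p^p\ge1-\delta$ and $\|a''\|_p^p\le1+\delta<2$. The preceding estimate applies to $a'/\|a'\|_p$ and $a''/\|a''\|_p$, and \eqref{claim} follows.

Since $\|y_N\|<(1+\delta)^l\|y_0\|$, we can fix $R$ with $r\le R\le N-r-1$ and
$$\|y_{R+r+1}\|\le(1+\delta)\|y_{R-r}\|.$$
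Normalize $x$ so that $\|y_{R-r}\|=1$. By \eqref{claim} for $R$ and $R+1$, every measurable function $y$ with
\begin{equation}\label{between}
y_R\le y\le(1+\delta)^\theta y_{R+1}
\end{equation}
satisfies
$$
(1-\delta)^\theta\|a\|_p\le\|a\otimes y\|\le(1+\delta)^{2\theta+1}\|a\|_p,\qquad a\in\R^n.
$$
As $\delta$ is arbitrarily small, it suffices to find such a $y$ having $n$ disjoint copies in $Y$.

If $Y=X$, take $y=y_R$. The same choice works for $Y=X[0,1]$: here $T^Nx\in X^0$, so $m({\rm supp}\,y_R)\le2^{R-N}\le1/n$. If $Y=X(\N)$, then $T^{-N}x\in X^\infty$. So $x$ is constant on $(0,2^N)$, and $y_R$ is constant on $(0,2^r)$. Put $y(t)=y_R(\max(1,\lfloor t\rfloor))$. Then $y=y_R$ on $(0,2^r)$, while $t/(1+\delta)\le\lfloor t\rfloor\le t$ for $t\ge2^r$. Hence $y_R\le y\le\sigma_{1+\delta}y_R$, which implies \eqref{between}. Since $y$ is a sequence, it has $n$ disjoint copies in $X(\N)$.
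\end{proof}

\begin{prop}\label{bounds}
{\rm(a)} For each choice of $\bullet$,
$$\{\alpha_X^\bullet,\beta_X^\bullet\}\subset\Sigma^\bullet(X)\subset[\alpha_X^\bullet,\beta_X^\bullet].$$

{\rm(b)} The set $\Sigma(X)$ contains $(\beta_X^\infty,\alpha_X^0)$ and does not meet $(\beta_X^0,\alpha_X^\infty)$.
\end{prop}

\begin{proof}
(a) If $x$ satisfies \eqref{orbit}, then for $j=\pm N$
$$\|x\|\le h^\bullet(j)\|\sigma^{-j}x\|\le C2^{-j\theta}h^\bullet(j)\|x\|.$$
Letting $N\to\infty$ gives the second inclusion.

By Lemma \ref{minmax}, it suffices to prove the first inclusion for $\bullet\in\{0,\infty\}$. So suppose that $\theta\notin\Sigma^\bullet(X)$; we must show that $\rho_+\ne1$ and $\rho_-\ne1$. There is $N$ such that, for each nonzero $x\in X^\bullet$, the numbers $c_k=\|U^kx\|$ satisfy
$$\max_{|j|\le N}c_{k+j}>2c_k,\qquad k\ge N.$$
Let $0\le k\le n$. Starting from $k$, and as long as the current index lies in $[N,n-N]$, move by at most $N$ so that the value of $c$ at least doubles. This process stops at an index $k'$ in $[0,N)$ or in $(n-N,n]$, and $c_k\le2^{-|k-k'|/N}c_{k'}$. Hence, with $B=2\max_{|j|\le N}\|T^j\|$,
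\begin{equation}\label{valley}
c_k\le B\max\big(2^{-k/N}c_0,\,2^{-(n-k)/N}c_n\big).
\end{equation}
If $\rho_+=1$, then letting $n\to\infty$ gives $g_+(k)\le B2^{-k/N}$ for all $k$, so $\rho_+<1$, a contradiction. If $\rho_-=1$, fix $k$ with $g_-(k)>B2^{-k/N}$. Then the maximum in \eqref{valley} is attained at its second term, and $g_-(n)\ge2^{(n-2k)/N}$ for all $n\ge k$. So $\rho_->1$, again a contradiction.

(b) Let $\beta_X^\infty<\theta<\alpha_X^0$. Since $\chi_{\Delta_0}\in X^0\cap X^\infty$, the norms $\|T^j\chi_{\Delta_0}\|$ decay geometrically as $j\to\pm\infty$. Thus $\theta\in\Sigma(X)$.

Let $\beta_X^0<\theta<\alpha_X^\infty$ and $x=x^*\in X$. The functions $x\chi_{(0,1)}\in X^0$ and $\min(x,x(1))\in X^\infty$ do not exceed $x$, and their sum is at least $x$. Therefore
\begin{equation}\label{gap}
\|x\|\le K\big(2^{-N\theta}h^0(N)\|T^{-N}x\|+2^{N\theta}h^\infty(-N)\|T^Nx\|\big).
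\end{equation}
Both coefficients tend to zero as $N\to\infty$, so $\theta\notin\Sigma(X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}{\rm(a)}]
The set $\F(X)$ is closed because the norms of $\ell^p_n$ and $\ell^q_n$ differ by a factor of at most $n^{|1/p-1/q|}$. In view of Subsection \ref{prel3}, the other assertions follow from Lemma \ref{ap} and Propositions \ref{kriv} and \ref{bounds}(a).
\end{proof}

\section{A dichotomy for the shift operator in sequence lattices.}\label{shift}

Let $c_{00}$ be the space of finitely supported sequences $a=(a_k)_{k\ge0}$, with unit vectors $e_k$, and let $\tau e_k=e_{k+1}$. We state the next result for the operator $I-\tau$. The case of $\lambda I-\tau$, $\lambda>0$, reduces to it by rescaling the unit vectors.

\begin{theor}\label{dich}
Let $\|\cdot\|$ be a quasi-norm on $c_{00}$ such that $|a|\le|b|$ implies $\|a\|\le\|b\|$. Suppose that $\|a\|\le M\|a-\tau a\|$ for all $a\in c_{00}$. Then, for some $C>0$, one of the following holds:

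{\rm(A)} $(n+1)\|\tau^na\|\le C\|a\|$ for all $a\in c_{00}$ and $n\in\N$;

{\rm(B)} $(n-1)\|a\|\le C\|\tau^na\|$ for all $a\in c_{00}$ and $n\in\N$.
\end{theor}

\begin{proof}
It suffices to prove the estimates for $a\ge0$. Consider the functional $f(b)=\sum_kb_k$ on $c_{00}$. If $f(b)=0$, then the sequence $u_k=\sum_{i\le k}b_i$ is finitely supported and $u-\tau u=b$. Hence
\begin{equation}\label{partial}
\Big\|\Big(\sum_{i\le k}b_i\Big)_{k\ge0}\Big\|\le M\|b\|\qquad\text{whenever }f(b)=0.
\end{equation}

Suppose first that $f$ is unbounded. Put $S_n=I+\tau+\dots+\tau^n$. Given $a\ge0$ and $n$, choose $L$ so that $S_na$ is supported in $[0,L]$. The coordinate functionals are bounded, so $f$ is also unbounded on the sequences supported in $(L,\infty)$. Thus there is such a sequence $z\in c_{00}$ with $f(z)=f(a)$ and $\|z\|\le\|a\|$. Let $b=a-z$. For $k\le L$ we have
$$0\le(S_na)_k\le\sum_{i\le k}a_i=\sum_{i\le k}b_i,$$
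and $(S_na)_k=0$ for $k>L$. By \eqref{partial}, $\|S_na\|\le2KM\|a\|$. Since $(n+1)\tau^na\le S_n^2a$, we obtain (A) with $C=(2KM)^2$.

Suppose now that $f$ is bounded. Define $(Ha)_k=\sum_{i>k}a_i$. Applying \eqref{partial} to $b=f(a)e_0-a$, we get
$$\|Ha\|\le KM(\|f\|\,\|e_0\|+1)\|a\|.$$
For $a\ge0$ and $k\ge0$,
$$(H^2\tau^na)_k=\sum_{i\ge k+2}(i-k-1)(\tau^na)_i\ge(n-1)a_k.$$
This gives (B) with $C=\|H\|^2$.
\end{proof}

We apply the theorem to the two spaces of step functions
$$
V^0={\rm span}\{\chi_{\Delta_k}:k\le-1\}\subset X^0,\qquad V^\infty={\rm span}\{\chi_{\Delta_k}:k\ge1\}\subset X^\infty.
$$
The next proof is the only place where \eqref{F} is used.

\begin{prop}\label{ends}
Let $X$ be a symmetric space on $(0,\infty)$ satisfying \eqref{F}, let $\bullet\in\{0,\infty\}$, and let $\theta\in[\alpha_X^\bullet,\beta_X^\bullet]$. Then $\sigma$ has an approximate eigenvector in $V^\bullet$ corresponding to $2^\theta$. In particular, $\Sigma^\bullet(X)=[\alpha_X^\bullet,\beta_X^\bullet]$.
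\end{prop}

\begin{proof}
Suppose that there is no such approximate eigenvector. Then $I-U$ is bounded below on $V^\bullet$. Identify $V^\bullet$ with $c_{00}$ by letting $e_k$ correspond to $U^k\chi_{\Delta_{-1}}$ if $\bullet=0$, and to $U^k\chi_{\Delta_1}$ if $\bullet=\infty$. These functions are disjoint, and $U$ becomes $\tau$. By Theorem \ref{dich}, $U$ satisfies (A) or (B) on $V^\bullet$.

We transfer this estimate to $X^\bullet$. For $x=x^*\in X^\bullet$ put
$$v=\sum_kx(2^{k-2})\chi_{\Delta_k},$$
the sum being over $k\le-1$ if $\bullet=0$, and over $k\ge1$ if $\bullet=\infty$. Then
\begin{equation}\label{discr}
x\le v^*\le\sigma_8x.
\end{equation}
Indeed, in the first case $v^*=v$, both $x$ and $v$ vanish on $[1,\infty)$, and $t/8\le2^{k-2}\le t$ for $t\in\Delta_k$. In the second case $v^*(t)=v(t+2)$. The same inequalities for $2^{k-2}$ hold if $t+2\in\Delta_k$ and $k\ge2$, while for $t<2$ we have $v^*(t)=x(1/2)=x(t/8)\ge x(t)$.

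The partial sums $v_i\in V^\bullet$ of the series increase to $v$. By \eqref{F} and \eqref{discr},
$$
C_F^{-1}\|U^nx\|\le\sup_i\|U^nv_i\|\le(2K)^3\|U^nx\|,\qquad n=0,1,\dots
$$
Hence (A) implies $g_+(n)\to0$, and (B) implies $g_-(n)\to\infty$. By \eqref{rho}, either $\rho_+<1$ or $\rho_->1$. This contradicts $\theta\in[\alpha_X^\bullet,\beta_X^\bullet]$.

The last assertion follows from Lemma \ref{ap} and Proposition \ref{bounds}(a).
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{main2}]
Let $X$ be a symmetric space on $(0,\infty)$ satisfying \eqref{F}. By Proposition \ref{bounds}, $\Sigma(X)$ is contained in the left-hand side of \eqref{sets}. By Propositions \ref{ends} and \ref{bounds}(b), it contains the right-hand side. Thus
$$\Sigma(X)=[\alpha_X,\beta_X]\setminus(\beta_X^0,\alpha_X^\infty),$$
and Theorem \ref{main} follows from Lemma \ref{ap} and Proposition \ref{kriv}. For Theorem \ref{main2}, extend the given space to $(0,\infty)$ as in Subsection \ref{prel3} and apply Propositions \ref{ends} and \ref{kriv}.
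\end{proof}

\begin{remark}
Elements of $V^\infty$ have bounded support, so the sequences produced in the proof of Theorem \ref{main2} are finitely supported. Hence, for every $p\in[1/\beta_X,1/\alpha_X]$, the space $\ell^p$ is block finitely represented in the unit vectors of the sequence space $X$, by blocks with the same distribution.
\end{remark}

\section{Symmetric spaces with a prescribed set $\F(X)$.}\label{examples}

We add to a Marcinkiewicz norm a family of seminorms. Each of them vanishes on simple functions and is homogeneous with respect to dilations.

\begin{proof}[Proof of Theorem \ref{main3}{\rm(b)}]
Let $\Theta=\{1/p:p\in P\}\subset[0,1]$. Fix $\theta_0\in\Theta$ and a dense subset $\{\theta_i:i\in J\}$ of $\Theta\setminus\{\theta_0\}$, where $J\subset\{1,2,\dots\}$ may be finite or empty. Put $\bullet=\infty$ if $\Omega=\N$, and $\bullet=0$ otherwise. We construct a fully symmetric Banach space $X$ on $(0,\infty)$ such that
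\begin{equation}\label{goal}
\{\theta_i:i\in J\cup\{0\}\}\subset\Sigma^\bullet(X)\subset\Sigma(X)\subset\Theta.
\end{equation}
The sets $\F(\cdot)$ are closed, so by Proposition \ref{kriv} the required space is then $X$, $X[0,1]$ or $X(\N)$, according to $\Omega$.

\smallskip
{\it The construction.} Let $L(t)=1+|\ln t|$. Put $\psi_0(t)=1/L(t)$ for $t\le1$ and $\psi_0(t)=L(t)$ for $t\ge1$, and let
$$\psi(t)=\psi_0(t)^{1-\theta_0}\big(t/\psi_0(t)\big)^{\theta_0}.$$
The functions $\psi_0(t)$ and $t/\psi_0(t)$ increase continuously from $0$ to $\infty$, and hence so do $\psi(t)$ and $t/\psi(t)$. The Marcinkiewicz space $M_\psi$ with the norm $\nu_0(x)=\sup_{t>0}\psi(t)x^{**}(t)$ is a Banach space with the Fatou property. Since $L(s)^{-2}\le\psi_0(st)/\psi_0(t)\le L(s)^2$, we have
\begin{equation}\label{nu0}
L(s)^{-2}s^{\theta_0}\nu_0(x)\le\nu_0(\sigma_sx)\le L(s)^2s^{\theta_0}\nu_0(x),\qquad s>0.
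\end{equation}

Set
$$G(t,u)=\frac{\psi(t)}{\psi(u)}\min\Big(1,\frac ut\Big)=\frac{\psi(t)}{\psi(u)}\,\chi_{(0,u)}^{**}(t).$$
Then $G(t,u)\le G(u,u)=1$. Also $G\to0$ when one variable tends to $0$ or $\infty$, uniformly for the other in a compact subset of $(0,\infty)$. So we can choose inductively a monotone sequence $(t_j)_{j\ge1}$, tending to $0$ if $\bullet=0$ and to $\infty$ if $\bullet=\infty$, such that the compact sets $\{t:G(t,t_j)\ge2^{-j}\}$ are pairwise disjoint and $\sum_{l<j}G(t_j,t_l)\le2^{-j}$. It follows that
\begin{equation}\label{sparse}
\sum_lG(t,t_l)\le2\quad(t>0),\qquad\sum_{l\ne j}G(t_j,t_l)\le2^{1-j}\quad(j\ge1).
\end{equation}

Take pairwise disjoint infinite sets $A_i\subset\N$, $i\in J$, and define
$$
\nu_i(x)=\sup_{s>0}\ s^{\theta_i}\limsup_{j\in A_i,\ j\to\infty}\psi(t_j)x^{**}(st_j),\qquad\|x\|_X=\sup_{i\in J\cup\{0\}}\nu_i(x).
$$
Let $X=\{x\in M_\psi:\|x\|_X<\infty\}$. For fixed $i$ and $s$, the upper limit is a seminorm bounded by $\max(1,1/s)\nu_0$. Thus $\|\cdot\|_X$ is a supremum of continuous seminorms on $M_\psi$ and dominates $\nu_0$. Hence $X$ is complete. For $i\in J$, the seminorm $\nu_i$ vanishes on bounded functions with support of finite measure, because $\psi(t_j)\min(1,1/t_j)\to0$. So $X$ is nonzero, and it is clearly fully symmetric. A change of variable gives
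\begin{equation}\label{nui}
\nu_i(\sigma_sx)=s^{\theta_i}\nu_i(x),\qquad i\in J,\ s>0.
\end{equation}

\smallskip
{\it The inclusion $\Sigma(X)\subset\Theta$.} Let $\theta$ be at distance $\eta>0$ from $\Theta$. Apply \eqref{nu0} and \eqref{nui} with $s=2^N$ if $\theta_i>\theta$, and with $s=2^{-N}$ if $\theta_i<\theta$. This yields
$$
\|x\|_X\le(1+N)^22^{-N\eta}\max(\|T^Nx\|_X,\|T^{-N}x\|_X),\qquad x\in X.
$$
So $\theta\notin\Sigma(X)$.

\smallskip
{\it The exponent $\theta_0$.} By \eqref{nu0}, all indices of $M_\psi$ equal $\theta_0$. Proposition \ref{ends}, applied to $M_\psi$, gives an approximate eigenvector in $V^\bullet$ corresponding to $2^{\theta_0}$. The norms of $X$ and $M_\psi$ agree on ${\rm span}\{\chi_{\Delta_k}:k\in\Z\}$, so $\theta_0\in\Sigma^\bullet(X)$ by Lemma \ref{ap}.

\smallskip
{\it The exponents $\theta_i$, $i\in J$.} For $q\in\N$ consider the nonincreasing function
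$$w=\sum_{l\in A_i,\ l\ge q}\frac{\chi_{(0,t_l)}}{\psi(t_l)}.$$
By \eqref{sparse}, $\nu_0(w)\le2$. Further,
\begin{equation}\label{diag}
\psi(t_j)w^{**}(st_j)=\sum_{l\in A_i,\ l\ge q}\frac{\psi(t_j)}{\psi(t_l)}\min\Big(1,\frac{t_l}{st_j}\Big).
\end{equation}
The term with $l=j$, if present, equals $\min(1,1/s)$. By \eqref{sparse}, the other terms add up to at most $2^{1-j}\max(1,1/s)$. Hence $\nu_k(w)=0$ for $k\in J\setminus\{i\}$, and
$$\nu_i(w)=\sup_{s>0}s^{\theta_i}\min(1,1/s)=1.$$
Let $N\in\N$. Since $\theta_i\ne\theta_0$, there is $s_0>0$, independent of $q$, such that $2L(s)^2s^{\theta_0}\le s^{\theta_i}$ for $2^{-N}s_0\le s\le2^Ns_0$. For these $s$ we have $\|\sigma_sw\|_X=s^{\theta_i}$, by \eqref{nu0} and \eqref{nui}. The function $w$ is supported in $(0,t_q)$ if $\bullet=0$, and is constant on $(0,t_q)$ if $\bullet=\infty$. So for large $q$ all these dilations $\sigma_sw$ belong to $X^\bullet$. Then $x=\sigma_{s_0}w$ satisfies \eqref{orbit} with $\theta=\theta_i$ and $C=1$. This proves \eqref{goal}.
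\end{proof}

\begin{remark}
The same computation shows how much can be gained by dropping the assumption of fundamental type. Take $\theta_0=1/2$, so that $\psi(t)=\sqrt t$, and $t_j\downarrow0$ as above. Let $Z$ be the closure of the integrable simple functions in the space with the norm
$$\|x\|_Z=\nu_0(x)+\sum_j\sqrt{t_j}\,x^{**}(t_j).$$
This is a separable r.i. space. Now $G$ is symmetric, so \eqref{sparse} gives $\sqrt t\le\|\chi_{(0,t)}\|_Z\le3\sqrt t$. For $w_q=\sum_{l=q+1}^{2q}t_l^{-1/2}\chi_{(0,t_l)}$ and fixed $s$, the estimate following \eqref{diag} shows that
$$\|\sigma_sw_q\|_Z=q\min(1,s)+O(1)\qquad\text{as }q\to\infty.$$
Hence $\alpha_Z^0=0$ and $\beta_Z^0=1$. The result of \cite{A-22} for general separable spaces, which uses the fundamental function, gives $2\in\F(Z)$, and \cite{A-11} adds the exponents $1$ and $\infty$. Theorem \ref{main} gives $\F(Z)=[1,\infty]$.
\end{remark}

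\section{Appendix: The range of the operator $\sigma-\lambda I$.}

The Appendix of \cite{A-22} and the paper \cite{A-23} study finer spectral properties of the shift and of $\sigma$ in separable spaces of fundamental type. Here is a description for $\sigma$ free of these restrictions. By Lemma \ref{minmax}, the four cases below cover all $\lambda>0$.

\begin{theor}
Let $X$ be a symmetric quasi-Banach space on $(0,\infty)$ satisfying \eqref{F}, and let $\lambda=2^\theta$.

{\rm(a)} If $\theta\notin[\alpha_X,\beta_X]$, then $\sigma-\lambda I$ is invertible.

{\rm(b)} If $\beta_X^0<\theta<\alpha_X^\infty$, then $\sigma-\lambda I$ is an isomorphic embedding and is not surjective.

{\rm(c)} If $\beta_X^\infty<\theta<\alpha_X^0$, then $\sigma-\lambda I$ is surjective and is not injective.

{\rm(d)} If $\theta\in[\alpha_X^0,\beta_X^0]\cup[\alpha_X^\infty,\beta_X^\infty]$, then the range of $\sigma-\lambda I$ is not closed.
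\end{theor}

\begin{proof}
We work with $I-T$. Recall that in a quasi-Banach space the open mapping theorem holds, and a series converges if the quasi-norms of its terms decay geometrically \cite[Chapter~1]{KPR}. Put $w=\sum_{k\in\Z}2^{-k\theta}\chi_{\Delta_k}$. For a set $A\subset\Delta_0$ of positive measure let $\widehat A=\bigcup_{k\in\Z}2^kA$. If $u$ is constant on each $\Delta_k$, then
\begin{equation}\label{hat}
u\chi_{\widehat A}\ \text{ is a copy of }\ \sigma_{m(A)}u.
\end{equation}

(a) Either $\|T^n\|$ or $\|T^{-n}\|$ decays geometrically, and the Neumann series applies.

(b) By Theorem \ref{main}, $I-T$ is bounded below. Suppose that $u-Tu=\chi_{\Delta_0}$ for some $u\in X$. For almost every $t\in\Delta_0$, the number $2^{k\theta}u(2^kt)$ then equals $u(t)$ if $k\ge0$, and $u(t)-1$ if $k<0$. So there is a set $A\subset\Delta_0$ of positive measure such that $|u|\ge\frac12w\chi_{\widehat A}$ holds on $[1,\infty)$ or on $(0,1)$. By \eqref{hat}, the norms $\|T^k\chi_{\Delta_0}\|$ are bounded for $k\ge0$ or for $k<0$. But they tend to infinity in both directions, since $\chi_{\Delta_0}\in X^0\cap X^\infty$ and $\beta_X^0<\theta<\alpha_X^\infty$.

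(c) The series $w=\sum_{k\in\Z}T^k\chi_{\Delta_0}$ converges in $X$, and $Tw=w$. Given $x\in X$, let $x_0=x\chi_{\{|x|>x^*(1)\}}$ and $x_1=x-x_0$. Then $x_0\in X^0$ and $x_1^*\le\min(x^*,x^*(1))\in X^\infty$. So both series in
$$u=\sum_{k\ge0}T^kx_1-\sum_{k\ge1}T^{-k}x_0$$
converge, and $u-Tu=x$.

(d) Proposition \ref{ends} gives functions $u_i$, constant on each $\Delta_k$ and vanishing on $\Delta_0$, with $\|u_i\|=1$ and $\|u_i-Tu_i\|\to0$. Suppose that the range of $I-T$ is closed. By the open mapping theorem there are $v_i\in X$ with $Tv_i=v_i$ and $\|u_i-v_i\|\to0$. Note that $v_i(2^kt)=2^{-k\theta}v_i(t)$ a.e.

For large $i$ we have $v_i\ne0$, so $|v_i|\ge cw\chi_{\widehat A}$ for some $c>0$ and some $A\subset\Delta_0$ of positive measure. By \eqref{hat}, $w\in X$.

Next, $\|v_i\chi_{\Delta_0}\|\le\|u_i-v_i\|\to0$, and hence $\varepsilon_i:=(v_i\chi_{\Delta_0})^*(1/2)\to0$. Choose $B_i\subset\Delta_0$ with $m(B_i)=1/2$ and $|v_i|\le\varepsilon_i$ on $B_i$. Then $|v_i|\le\varepsilon_iw$ on $\widehat B_i$, and \eqref{hat} gives
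$$
\frac1{2K}\le\|\sigma^{-1}u_i\|=\|u_i\chi_{\widehat B_i}\|\le K\big(\|u_i-v_i\|+\varepsilon_i\|w\|\big)\to0.
$$
This contradiction completes the proof.
\end{proof}

\end{document}
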